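# Products of minimal theta functions on $E_7$: a global Dvorsky–Sahi correspondence and cusp forms of type $F_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvorsky and Sahi related unitary representations of real forms of $F_4$ and $E_7$ through tensor products of singular representations, and predicted smooth and global analogues. We construct the global lifting and prove that it is functorial on unramified components. We also go beyond their stable range: products of two, three and four minimal theta functions on $E_7$ have Satake parameters in $SL_2$, $G_2$ and $F_4$ respectively, up to a fixed Arthur $SL_2$. This yields holomorphic cusp forms on the exceptional tube domain whose parameters are Zariski dense in $F_4$. The main tool deduces $p$-adic exponents from real infinitesimal characters.

## 1. Introduction

Let $J$ be the algebra of $3\times3$ Hermitian matrices over the definite rational octonions. Let $G$ be the associated simply connected $\mathbb Q$-group of type $E_7$, and let $H=\mathrm{Aut}(J)$, of type $F_4$. Both groups split at every prime, $G(\mathbb R)=E_{7(-25)}$, and $H(\mathbb R)$ is compact.

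### Previous work

The correspondence of Dvorsky and Sahi [DS] is an $L^2$-statement over $\mathbb R$. For $E_7$ it concerns tensor products of total rank at most three. The automorphic minimal representation of $G$ was constructed by Kim [Ki] over $\mathbb Q$ and by Hanzer–Savin [HS] over number fields. Kobayashi–Savin [KS] proved multiplicity one for such small representations.

Exceptional theta correspondences have been developed for dual pairs inside a larger group; see [MS, Ga, SW2, Po, Sh] and recently [FL, BGS]. Those methods do not apply to [DS], where no action of $F_4$ commutes with $E_7$ and there is no theta kernel. Kim and Yamauchi [KY] constructed holomorphic cusp forms on $G$ with parameters in $SL_2$. I know of no earlier global version of [DS] for $E_7$, and of no result on Satake parameters for four factors.

### Results

Let $E$ be a totally real étale $\mathbb Q$-algebra of degree $k\in\{2,3,4\}$. Let $\Theta_E$ be the space of restrictions to $G(\mathbb A)$ of the forms in the holomorphic minimal representation of $G(\mathbb A_E)$. For $E=\mathbb Q^k$ it is spanned by products of $k$ minimal theta functions. In that case it contains all Rankin–Cohen brackets of $k$ copies of Kim's form of weight $4$.

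In the adjoint group $\widehat G=E_7(\mathbb C)$, take the principal $SL_2$ of the Levi subgroup listed below. Let $C_k$ be its connected centralizer [Ca, §13.1]. We write $[d]$ for the $d$-dimensional irreducible representation of $SL_2$.

| $k$ | Levi | $C_k$ | $\mathbf{56}$ under $C_k\times SL_2$ |
|---|---|---|---|
| 2 | $D_6$ | $SL_2$ | $\mathbf 2\otimes([11]+[1])+[16]+[10]+[6]$ |
| 3 | $(A_5)''$ | $G_2$ | $\mathbf 7\otimes[6]+[10]+[4]$ |
| 4 | $(3A_1)''$ | $F_4$ | $\mathbf{26}\otimes[2]+[4]$ |

At a place with residue field of order $q$, and for $s\in C_k$, let $s^G\in\widehat G$ be the image of $(s,\mathrm{diag}(q^{1/2},q^{-1/2}))$. For $s\in G_2$, define $s^H\in F_4(\mathbb C)$ in the same way from $G_2\times PGL_2\subset F_4$.

We use Bourbaki's numbering, and write $(c_1\dots c_7)$ for $\sum c_i\alpha_i$. Put
$$\beta_1=\alpha_7,\quad \beta_2=\alpha_6+\alpha_7,\quad \beta_3=\alpha_5+\alpha_6+\alpha_7,\quad \delta=(0112222).$$
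Let $L(\mu)$ be the irreducible module of lowest weight $\mu$. A *holomorphic form of weight $\mu$* is a vector in the lowest $K_\infty$-type of an automorphic copy of $L(\mu)$, or a sum of such vectors. Call $\mu$ *admissible* if
$$\mu=4k\varpi_7+n_1\beta_1+\dots+n_{k-1}\beta_{k-1}+m\delta,$$
with integers $n_1\ge\dots\ge n_{k-1}\ge0$ and $m\ge 0$, where $m=0$ unless $k=4$.

For $k=3$, write $\mu_n$ for this weight. Let $\sigma_n$ be the representation of $H(\mathbb R)$ with highest weight $(n_1-n_2)\varpi_4'+n_2\varpi_3'$. Here $\varpi'_4$ and $\varpi'_3$ are the highest weights of $\mathbf{26}$ and $\mathbf{273}$.

**Theorem A (local).** *Let $F$ be a finite extension of $\mathbb Q_p$, and let $E$ be an étale $F$-algebra of degree $k\in\{2,3,4\}$. Let $\Pi$ be the restriction to $G(F)$ of the minimal representation of $G(E)$.*

1. *Every unramified irreducible subquotient of $\Pi$ has Satake parameter $s^G$ for some $s\in C_k$.*
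2. *Let $k=3$. Let $N$ be the abelian unipotent radical, $\xi$ a character of $N$ of rank three, and $r:\Pi\to\Pi_{N,\xi}$ the projection. The connected stabilizer of $\xi$ is isomorphic to $H$. Suppose that spherical Hecke operators $z$ for $G$ and $z'$ for $H$ satisfy $\hat z(s^G)=\hat z'(s^H)$ for all $s\in G_2$. Then*
$$r(gz\varphi)=z'\,r(g\varphi)$$
*for all spherical $\varphi\in\Pi$ and all $g\in G(F)$, where $z'$ acts through the Bernstein centre. Every $z$ admits such a $z'$.*

For $E$ totally real and cubic, let $S_E\subset H$ be the stabilizer of an embedding $E\to J$. It is a form of $\mathrm{Spin}_8$. An irreducible space $\pi$ of automorphic forms on $H$ is *$E$-distinguished* if its period over $S_E$ is nonzero.

**Theorem B (global correspondence).** *Let $E$ be totally real of degree $3$.*

1. *Let $\pi$ be $E$-distinguished. Then $\pi_\infty=\sigma_n$ for some $n$, and almost all Satake parameters of $\pi$ have the form $s_p^H$ with $s_p\in G_2$.*

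   *There is a holomorphic Hecke eigenform $\vartheta\in\Theta_E$ of weight $\mu_n$ with Satake parameters $s_p^G$ for almost all $p$. Its Fourier coefficient at $1\in J$, viewed as an automorphic form on $H$, is not orthogonal to $\pi$. If $\pi$ is nontrivial, then $\vartheta$ is square-integrable.*
2. *This defines a bijection between the Hecke eigensystems of $E$-distinguished representations with $\pi_\infty=\sigma_n$ and those of holomorphic forms of weight $\mu_n$ in $\Theta_E$. Eigensystems are identified if they agree at almost all primes.*

**Corollary C.** *Let $\tau$ be a cuspidal quaternionic representation of split $G_2$ over $\mathbb Q$, of even weight $\ell\ge6$, with Satake parameters $s_p$. Then the discrete spectrum of $G$ contains a representation with real component $L(\mu_{(\ell-4,\ell-4)})$ and Satake parameters $s_p^G$ for almost all $p$.*

**Theorem D (cusp forms of type $G_2$ and $F_4$).** *Let $E$ be totally real of degree $k=3$ or $4$. Assume that some $E\otimes\mathbb Q_p$ has a cubic field as a factor; for example, $E$ is a cubic field or $\mathbb Q$ times a cubic field. Fix any admissible $\mu$.*

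1. *$\Theta_E$ contains cuspidal representations $\tau$ with $\tau_\infty=L(\mu)$.*
2. *At every prime $\ell$ where such a $\tau$ is unramified, its Satake parameter is $s_\ell^G$ with $s_\ell\in C_k$.*
3. *If $\ell$ splits completely in $E$, the classes $s_\ell$ so obtained are Zariski dense among the semisimple classes of $C_k$.*

Two natural statements are not proved here. I do not prove Howe duality at ramified places, so Theorem B concerns near-equivalence classes. For $k=4$, I do not construct automorphic representations of $F_4$ with the parameters $s_\ell$.

## 2. Notation and quoted results

Over a splitting field fix $B=TU$, with Weyl group $W$, and identify roots with coroots. Let $P=MN$ be the parabolic subgroup obtained by deleting $\alpha_7$. Put $U_M=U\cap M$, with opposite $U_M^-$.

Identify $\mathfrak n^*$ with $J$, and let $\Omega$ be its set of elements of rank one. We use the following standard geometry [As]:

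- $\overline\Omega$ is defined by the quadrics $x^\#=0$, whose polarization is written $x\times y$.
- $M$ is transitive on the linear subspaces of $\overline\Omega$ of each dimension $\le3$.
- If $x,y\in\Omega$ and $x\times y\neq0$, then $x$ and $y$ lie in the $10$-dimensional space $(x\times y)\times J$. All these spaces are $M$-conjugate.
- $\Lambda^2\mathfrak n$ and $\Lambda^3\mathfrak n$ are irreducible.

Put
$$\mathfrak a_2=\langle\beta_1\rangle,\qquad \mathfrak a_3=\langle\beta_1,\beta_2\rangle,\qquad \mathfrak a_4=\langle\beta_1,\beta_2,\beta_3,\delta\rangle,$$
of dimensions $r_k=1,2,4$. The roots orthogonal to $\mathfrak a_k$ form the Levi system in the table, with simple roots
$$\Delta_2=\{\alpha_1,\dots,\alpha_5,(0112221)\},\quad \Delta_3=\{\alpha_1,\dots,\alpha_4,(1123321)\},\quad\Delta_4=\{\alpha_2,\alpha_3,(2234321)\}.$$
In each case the last root has height $4k+1$. Hence
$$\mathcal A_k:=4k\varpi_7-\rho+\mathfrak a_k=\{\nu:(\nu,a)=-1\text{ for all }a\in\Delta_k\}.\tag{2.1}$$

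Order the nodes as $7,6,5,4,1,3,2$. For each node $j$ we use the following notation.

- $L_jR_j$ is the standard parabolic subgroup whose Levi factor $L_j$ contains $j$ and all later nodes.
- $M_jN_j\subset L_j$ is the parabolic subgroup obtained by deleting $j$. Its radical $N_j$ is abelian.
- $\Omega_j\subset\mathfrak n_j^*$ is the orbit of highest weight vectors.

Thus $\Omega_7=\Omega$. The following weight $e_j$ is a character of $M_j$:
$$e_7=4\varpi_7,\quad e_6=3\varpi_6-2\varpi_7,\quad e_5=2\varpi_5-\varpi_6,\quad e_4=\varpi_4,$$
$$e_1=3\varpi_1,\quad e_3=2\varpi_3-\varpi_1,\quad e_2=2\varpi_2.$$

We quote three sets of facts about minimal representations.

**(F1) Over $\mathbb C$.** The seven modules $L(e_j)$ have the same annihilator, the Joseph ideal $\mathcal J$ ([Jo, 4.3], [AM, Table 1]). The $\mathfrak l_j$-module generated by the lowest vector of $L(e_j)$ is $\mathbb C[\overline\Omega_j]\otimes e_j$, with $\mathfrak n_j$ acting by multiplication and $\mathfrak m_j$ acting geometrically. The module $L=L(e_7)$ is unitarizable [Wa].

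Since $\mathrm{ad}\,\mathfrak n_j$ is nilpotent, $U(\mathfrak l_j)$ acts on $\mathbb C[\overline\Omega_j]$ by differential operators.

**(F2) Over a $p$-adic field.** The minimal representation $\pi_{\min}$ is unitary and spherical. Its Iwahori invariants form the reflection representation, and the characters in its unnormalized Jacquet module along $U$ are exactly the $|e_j|$. Its wave front set is the closure of the minimal orbit, with leading coefficient $1$ [Sa, MS, GS].

By [MW1, Va], for $0\ne x\in\mathfrak n_j^*(F)$ the $(R_jN_j,\psi_x)$-coinvariants of $\pi_{\min}$ therefore have dimension $1$ if $x\in\Omega_j$, and $0$ otherwise.

Taking $j=7$, vectors define locally constant functions on $\Omega(F)$ with bounded support. The spherical vector is supported on integral points, where it equals $1+q^3+\dots+q^{3\,\mathrm{val}(x)}$ [SW1].

**(F3) Over a totally real field $E$.** The representation of $G(\mathbb A_E)$ with components $\pi_{\min}$ at finite places and $L$ at real places has an automorphic realization $\theta$ ([Ki], [HS, Theorem 6.4]). Its expansion along $N$ is
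$$\theta(\Phi)(g)=\sum_xW_x(g\Phi),$$
over totally positive semidefinite $x\in\overline\Omega(E)$. The nonzero such $x$ form one $M(E)$-orbit. For these, local uniqueness makes $W_x$ a nonzero multiple of the product of the local evaluations at $x$; compare [KS]. On the holomorphic vector, $W_x$ is a constant times $e^{2\pi i\langle x,Z\rangle}$ times the automorphy factor of weight $4$.

For étale $E$ we take tensor products. At a real place, the holomorphic Harish-Chandra module is identified with $L$ by conjugating by $\exp(i\cdot 1)\in N(\mathbb C)$, which centralizes $N$ and $H$.

## 3. The real place

The module $L^{\otimes k}=\mathbb C[\overline\Omega^k]$ is unitarizable, so it is a direct sum of modules $L(\mu)$. The algebra $S(\mathfrak n)$ acts through the sum map. Let $Z$ be the scheme $\{x\in\overline\Omega^k:\sum x_i=0\}$. The weights $\mu-4k\varpi_7$ that occur are then the weights of the finitely generated algebra
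$$A=\mathbb C[Z]^{U_M^-}.$$

**Proposition 3.1.** *Every admissible $L(\mu)$ occurs in $L^{\otimes k}$. An element of the centre $\mathcal Z$ of $U(\mathfrak g)$ kills $L^{\otimes k}$ if and only if its Harish-Chandra image vanishes on $\mathcal A_k$.*

*Proof.* **Lower bound.** Let $x^{(b)}$ be the coordinate of $x\in\mathfrak n^*$ given by the root vector of $\beta_b$. The $\beta_b$ are the three lowest roots of $\mathfrak n$. So for $a\le k-1$ the minor
$$f_a=\det(x_i^{(b)})_{i,b\le a}$$
lies in $A$, with weight $\beta_1+\dots+\beta_a$. For $k=4$, also let $f_4$ be the lowest coordinate of $x_1\times x_2$, of weight $\delta$. The weights of $f_1,\dots,f_{r_k}$ form a basis of $\mathfrak a_k$.

Choose $k$ vectors of $\Omega$ with sum zero as follows. For $k=2$ take opposite vectors. For $k=3$ take vectors spanning a plane contained in $\overline\Omega$. For $k=4$ take four distinct points of a smooth conic that is a plane section of $\mathbb P(\overline\Omega)$.

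By irreducibility, no $f_a$ vanishes identically on the $M$-orbit of this configuration. So there is a point of $Z\cap\Omega^k$ where no $f_a$ vanishes. It can be chosen over any splitting field. The monomials in the $f_a$ are therefore nonzero, and they give all admissible weights. The corresponding infinitesimal characters $\mu-\rho$ are Zariski dense in $\mathcal A_k$.

**Upper bound.** For $k\le3$, let $V\subset\mathfrak n^*$ be spanned by the weights $-\beta_1,\dots,-\beta_{k-1}$. For $k=4$, let $V$ be spanned by the ten weights not involving $\alpha_1$. In each case $V$ is stable under $B\cap M$.

Every point of $Z$ is $M$-conjugate into $V^k$. Indeed, if all $x_i\times x_j$ vanish, the $x_i$ span a subspace of $\overline\Omega$ of dimension at most $k-1$. This is automatic for $k\le3$. Otherwise $k=4$ and, after reordering,
$$x_1\times x_2=(x_1+x_2)^\#=x_3\times x_4\ne0.$$
All four vectors then lie in one $10$-dimensional space conjugate to $V$.

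It follows that $U_M^-(Z\cap V^k)$ is dense in $Z$. So restriction to $Z\cap V^k$ is injective on $A_{\rm red}$. For $k\le 3$, this shows that the weights of $A_{\rm red}$ lie in $\mathfrak a_k$.

For $k=4$, these weights are lowest weights for the action of $D_5$ on a quotient of $\mathbb C[V^3]$. The corresponding diagrams have at most three rows, so the weights are orthogonal to $\alpha_2$ and $\alpha_3$. They also lie in $\langle\alpha_2,\dots,\alpha_7\rangle$, and hence in $\mathfrak a_4$.

The algebra $A$ has a finite filtration by finitely generated $A_{\rm red}$-modules. Its weights therefore lie in finitely many translates of $\mathfrak a_k$.

**Irreducibility.** The image of $\mathcal Z$ in $\mathrm{End}(L^{\otimes k})$ consists of differential operators on an irreducible variety, so it is a domain. Its spectrum is the closure of the set of infinitesimal characters that occur. This spectrum is irreducible, has dimension at most $r_k$, and contains the image of $\mathcal A_k$. It therefore equals that image. ∎

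Now let $k=3$, and put $X=\{x\in\overline\Omega^3:x_1+x_2+x_3=1\}$. All $x_i$ are nonzero. Since $0=\det(1-x_i)=1-\mathrm{tr}\,x_i$, they are orthogonal primitive idempotents. Thus $X=F_4/\mathrm{Spin}_8$.

By generic smoothness and equivariance, this fibre of the sum map is reduced. So $\mathbb C[X]=L^{\otimes3}/I L^{\otimes3}$, where $I\subset S(\mathfrak n)$ is the ideal of the point $1$. The next result makes the holomorphic case of [DS] explicit. We give an independent proof.

**Proposition 3.2.** *We have $L^{\otimes3}=\bigoplus_n(n_1-n_2+1)L(\mu_n)$ and $L(\mu_n)/IL(\mu_n)=\sigma_n$.*

*Proof.* Let $V_0=\mathbf{26}$, so that
$$S^2V_0=\mathbf{324}+\mathbf{26}+\mathbf 1,\qquad \Lambda^2V_0=\mathbf{273}+\mathbf{52}.$$
On $X$ we have $\mathrm{tr}\,x_i=1$ and $x_i\circ x_j=\delta_{ij}x_i$, and the multiplications by $x_1$ and $x_2$ commute. Filter $\mathbb C[X]$ by degree in $x_1,x_2$. The associated graded ring is then a quotient of the quadratic algebra $\mathcal R$ generated by $V_0\otimes\mathbb C^2$ with
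$$\mathcal R_2=\mathbf{324}\otimes S^2\mathbb C^2+\mathbf{273}\otimes\Lambda^2\mathbb C^2.$$

We use Kostant's Casimir argument. On $\mathcal R_2^*$, the split Casimir operator of $F_4$ is a linear combination of $1$ and the flip of $\mathbb C^2\otimes\mathbb C^2$. So the Casimir operator is scalar on each $GL_2$-isotypic part of $\mathcal R_d^*\subset(V_0\otimes\mathbb C^2)^{\otimes d}$.

The part of type $n$ lies in $S_nV_0\otimes S_n\mathbb C^2$, where $S_n$ is the Schur functor. It contains $\sigma_n\otimes S_n\mathbb C^2$, whose highest vector involves only the top two weight vectors of $V_0$. Every other constituent of $S_nV_0$ has lower highest weight, hence a smaller Casimir eigenvalue. Therefore
$$\mathbb C[X]\subset\bigoplus_n(n_1-n_2+1)\sigma_n.\tag{3.1}$$

The part of $\mathbb C[Z]$ with weights in $\mathfrak a_3$ is the polynomial ring in the four variables $x_i^{(b)}$, $i,b\le2$. It contains $n_1-n_2+1$ independent lowest vectors of weight $n_1\beta_1+n_2\beta_2$. These lift to generators of as many copies of $L(\mu_n)$. By their weights, the lifts are polynomials in the $x_i^{(b)}$ with $i\le3$, $b\le2$.

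Choose $T$ and $B$ compatibly with $H$. Then $\sum_ix_i^{(b)}=0$ on $X$, and the four variables define a map $X\to M_2(\mathbb C)$. Its image is stable under a Levi subgroup of $H$ acting as $GL_2$. Its determinant is a coordinate of the $\mathbf{273}$-component of $x_1\wedge x_2$, and that component is nonzero. So the map is dominant.

Our generators thus restrict to independent lowest vectors of copies of $\sigma_n$ in $\mathbb C[X]$. By (3.1), these copies exhaust $\mathbb C[X]$. Finally, every summand of $L^{\otimes3}$ is torsion-free over $S(\mathfrak n)$, and so has nonzero fibre at $1$. Both claims follow. ∎

## 4. From real infinitesimal characters to $p$-adic exponents

We use the notation of Theorem A.

**Lemma 4.1.** *As a $B(F)$-module, $\pi_{\min}$ has a finite filtration whose pieces are the characters $|e_j|$ and the spaces $C_c^\infty(\Omega_j(F))\otimes|e_j|$. On the latter, $R_j$ acts trivially, $N_j$ acts at $x$ by $\psi_x$, and $B\cap M_j$ acts geometrically.*

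*Proof.* Take Jacquet modules along $N_7,N_6,N_5,N_4,N_1,N_3,N_2$ in turn. By (F2) and [BZ], the kernel at step $j$ is the space of compactly supported sections of an equivariant line bundle on $\Omega_j(F)$.

The stabilizer of the highest weight vector is generated by $\ker\alpha_j\subset T$ and by root subgroups. The root subgroups act trivially on the fibre, because $\ker\alpha_j$ dilates them.

The character $|e_j|$ is an exponent and $(e_j,\alpha_j)\neq0$. So the Jacquet module for the rank one Levi subgroup of $\alpha_j$ has a generic constituent on which $\ker\alpha_j$ acts by $|e_j|$. This identifies the character on the fibre. The last quotient is given by (F2). ∎

**Proposition 4.2.** *Suppose that $\lambda|\rho|$ is a subquotient of $\Pi_U$, where $\lambda$ is a character of $T(F)$. Then, for some $w\in W$,*
$$\lambda(a^\vee(t))=|t|^{-1}\qquad(a\in w\Delta_k,\ t\in F^\times).$$

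*Proof.* **Step 1: reduction to one orbit.** Apply Lemma 4.1 to each field factor of $E$. Then $\Pi$ has a finite filtration with pieces $C_c^\infty(Y(F))$. Over $\overline F$ we have $Y=Y_1\times\dots\times Y_k$, where $Y_i$ is attached to a node $j_i$ and is either $\Omega_{j_i}$ or a point. The action is
$$(b\varphi)(x)=|e(b)|\,\psi(c(b,x))\,\varphi(b^{-1}x),\qquad e=\sum_ie_{j_i},\tag{4.1}$$
with $c$ a regular function on $B\times Y$.

For a smooth $B(F)$-module $\mathcal V$, let $\mathcal E(\mathcal V)$ be the localization of $\mathcal V_U$ at the maximal ideal of $\mathbb C[T(F)]$ given by $\lambda|\rho|$. This functor is exact and commutes with direct limits. It is nonzero exactly when $\lambda|\rho|$ is a subquotient of $\mathcal V_U$.

Choose a piece and a function $\varphi$ in it with nonzero image under $\mathcal E$. By compactness of its support and Zorn's lemma, there is a minimal closed invariant set $Y'\subset Y(F)$ on which $\varphi$ still has nonzero image.

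By exactness, $Y'$ is not a union of two proper closed invariant subsets. By Baire's theorem it therefore has a dense orbit $B(F)y$. Orbits are locally closed, so this orbit is open in $Y'$. Minimality now gives $\mathcal E(C_c^\infty(B(F)y))\ne0$.

**Step 2: the contribution of the orbit.** Let $B_y$ and $U_y$ be the stabilizers of $y$, and let $T_y$ be the image of $B_y$ in $T$.

Since the coinvariants are nonzero, $\psi(c(u,y))=1$ for all $u\in U_y(F)$. So the algebraic homomorphism $c(\cdot,y):B_y\to\mathbb G_a$ vanishes on $U_y$. As $B_y/U_y$ is diagonalizable, it vanishes on $B_y$.

Let $d$ be the determinant of $B_y$ on $\mathfrak u/\mathfrak u_y$, or equivalently on $\mathfrak b/\mathfrak b_y$. The coinvariants are detected by the $T(F)$-translates of the functional
$$\varphi\mapsto\int_{U(F)/U_y(F)}(u^{-1}\varphi)(y)\,du.$$
So $T_y(F)$ acts on them by $|e+d|$, and
$$\lambda=|e+d-\rho|\quad\text{on }T_y(F).\tag{4.2}$$

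**Step 3: the same orbit over $\mathbb C$.** Embed $\overline F$ in $\mathbb C$. In (4.1), replace $|e|$ by $e$ and $\psi$ by $\exp$. Differentiating gives first order operators $\eta_Y$ on $Y$, for $\eta\in\mathfrak b$.

Let $\nu\in\mathfrak t^*$ be any extension of $(e+d)|_{\mathfrak t_y}$. Choose a nonzero top form $\omega_y$ on the tangent space at $y$ of the orbit $O=By$. For $b$ near $1$, set
$$\omega(by)=\nu(b)\,e(b)^{-1}\exp(c(b^{-1},y))\,b_*\omega_y .$$
This is well defined, because $c(\cdot,y)=0$ on $B_y$ and $\nu=e+d$ on $\mathfrak t_y$.

The germ $\omega$ satisfies $(b\varphi)\,\omega=\nu(b)\,b_*(\varphi\omega)$. So it is an eigenvector of the formal adjoint of $\eta_Y|_O$, with eigenvalue $\nu(\eta)$. Take the direct image along $O\subset Y$ of the right $\mathcal D$-module of holomorphic top forms. We obtain a right module over the ring $\mathcal D(Y)$ of differential operators, with an element $m=\omega\otimes1\neq0$ such that
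$$m\cdot \eta_Y=\nu(\eta)\,m\qquad(\eta\in\mathfrak b).\tag{4.3}$$

For each $i$, put $(\mathfrak l,\mathfrak r)=(\mathfrak l_{j_i},\mathfrak r_{j_i})$, or $(\mathfrak t,\mathfrak u)$ if $Y_i$ is a point. Project $U(\mathfrak g)$ onto $U(\mathfrak l)$ along $\mathfrak rU(\mathfrak g)+U(\mathfrak g)\mathfrak r^-$. Then map $U(\mathfrak l)$ to $\mathcal D(Y_i)$ by (F1). Call the composite $\Psi_i$.

The operator $\Psi_i(u)$ is the action of $u$ on the lowest $\mathfrak l$-piece of $L(e_{j_i})$, taken modulo $\mathfrak rL(e_{j_i})$. So $\Psi_i(\mathcal J)=0$.

Let $\Psi:U(\mathfrak g)\to\mathcal D(Y)$ be the $k$-fold coproduct followed by $\bigotimes_i\Psi_i$. It satisfies
$$\Psi(1)=1,\qquad \Psi(\eta u)=\eta_Y\Psi(u)\quad(\eta\in\mathfrak b).$$
It also kills the annihilator of $L^{\otimes k}$, because $(U(\mathfrak g)/\mathcal J)^{\otimes k}$ acts faithfully on $L^{\otimes k}$.

Let $\zeta\in\mathcal Z$ have Harish-Chandra image $\hat\zeta$ vanishing on $\mathcal A_k$. Modulo $\mathfrak uU(\mathfrak g)$, the element $\zeta$ equals an element of $U(\mathfrak t)$ whose value at $\nu$ is $\hat\zeta(\nu-\rho)$. As in the Casselman–Osborne lemma, Proposition 3.1 and (4.3) now give
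$$0=m\cdot\Psi(\zeta)=\hat\zeta(\nu-\rho)\,m.$$
Hence $\nu-\rho\in W\mathcal A_k$.

**Step 4: conclusion.** As $\nu$ varies, $\nu-\rho$ fills an affine subspace with direction $\mathfrak t_y^\perp$. This subspace lies in a single $w\mathcal A_k$. By (2.1), every $a\in w\Delta_k$ satisfies $a^\vee\in\mathfrak t_y$ and $\langle e+d-\rho,a^\vee\rangle=-1$. The cocharacter $a^\vee$ thus has image in $T_y$, and (4.2) proves the proposition. ∎

**Proof of Theorem A(1).** An exponent of an unramified subquotient of $\Pi$ is a subquotient of $\Pi_U$. By Proposition 4.2, its Satake parameter is conjugate to $1^G$ times an element of the centre of the dual Levi subgroup. That centre is connected, since $\widehat G$ is adjoint, and it is a maximal torus of $C_k$. ∎

## 5. The Hecke relation

Let $k=3$, and let $\xi\in\mathfrak n^*(F)$ have rank three. Its stabilizer in $M$ is $H\times Z(G)$, with $H$ split of type $F_4$.

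Put $\upsilon=-2\beta_1-\beta_2$, and let $Q\supset T$ be the parabolic subgroup with roots $\{a:(a,\upsilon)\ge0\}$. It has the following properties:

- Its Levi factor has simple roots $\Delta_3$.
- $Q\cap M$ is the standard parabolic subgroup of $M$ with simple roots $\alpha_1,\dots,\alpha_4$.
- $\mathfrak q\supset\mathfrak n^-$, and $\mathfrak n\cap\mathfrak q$ is spanned by the five roots of $\mathfrak n$ orthogonal to $\mathfrak a_3$.

For unramified characters $\chi_1,\chi_2$ of $F^\times$, put $\chi=(\chi_1\circ\beta_1)(\chi_2\circ\beta_2)$.

**Proposition 5.1.** *With normalized induction,*
$$(\mathrm{Ind}_Q^G\chi)_{N,\xi}\cong\mathrm{Ind}_{Q_H}^H\chi,$$
*where $Q_H$ is the parabolic subgroup of $H$ whose Levi factor has type $A_2$ with long roots.*

*Proof.* The $P$-orbits on $G/Q$ correspond to the $W(\Delta_3)$-orbits of weights $\omega$ of $\mathbf{56}$. The monomials of the cubic form on $\mathfrak n^*$ correspond to the triples of roots of $\mathfrak n$ with sum $2\varpi_7$. So an orbit can support a character of rank three only if there are roots $a_1,a_2,a_3$ with
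$$(a_i,\omega)=1,\qquad a_1+a_2+a_3=2\omega,\qquad(a_i,\upsilon)<0.$$

Project to $\mathfrak a_3$. Twenty weights $\omega$ project to $0$, and for these the conditions are impossible. The others project to the vertices of a regular hexagon, with one $W(\Delta_3)$-orbit over each vertex. The normalizer of $\mathfrak a_3$ in $W$ permutes these six orbits transitively.

For $\omega=\varpi_7$, the pairs $((a_i,\beta_1),(a_i,\beta_2))$ belong to $\{(1,0),(0,1),(1,1),(2,1),(1,2)\}$ and have sum $(2,2)$. They must be $(1,0),(0,1),(1,1)$.

By symmetry, in general the $a_i$ project to the vertex of $\omega$ and its two neighbours. Exactly three consecutive vertices are negative on $\upsilon$. So only the orbit of $\omega=\varpi_7$, which is open, contributes.

Its contribution is the space of sections of a line bundle on
$$\mathcal Y=\{m\in M/(M\cap Q):\xi\text{ vanishes on }\mathrm{Ad}(m)(\mathfrak n\cap\mathfrak q)\}.$$
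The cubic form has $45$ monomials, and each root occurs in five. So some monomial avoids $\mathfrak n\cap\mathfrak q$, and $\mathcal Y$ is nonempty. By generic smoothness and equivariance, $\mathcal Y$ is smooth of dimension $26-5=21$.

A Borel subgroup of $H$ contains a regular unipotent element of $M$, so it has only one fixed point on $M/(M\cap Q)$. Every component of $\mathcal Y$ contains this point, whose $H$-orbit is $H/Q_H$, of dimension $21$. Hence $\mathcal Y=H/Q_H$.

The normal space to $\mathcal Y$ at the base point is $(\mathfrak n\cap\mathfrak q)^*$. So $Q_H$ acts on the fibre by
$$\chi\,|\det\mathfrak g/\mathfrak q|^{-1/2}\,|\det\mathfrak n/(\mathfrak n\cap\mathfrak q)|=\chi\,|\det\mathfrak n|^{1/2}\,|\det\mathfrak h/\mathfrak q_H|^{-1/2}=\chi\,\delta_{Q_H}^{1/2}.\qquad∎$$

The restrictions of $\beta_1,\beta_2$ to $H$ are $-\varpi_4'$ and $\varpi_4'-\varpi_3'$. They are short roots orthogonal to the Levi factor of $Q_H$. In both dual groups, $\beta_1$ and $\beta_2$ are therefore coroots of the subgroup $SL_3\subset G_2$. Thus $\chi$ determines an element $s\in G_2$, and the two induced representations have parameters $s^G$ and $s^H$.

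**Proof of Theorem A(2).** Under $G_2\times SL_2$,
$$\mathbf{26}=\mathbf7\otimes[3]+[5],\qquad\mathbf{52}=\mathbf{14}+\mathbf7\otimes[5]+[3].$$
Hence every regular class function on $G_2$ has the form $s\mapsto\hat z'(s^H)$. This gives the existence of $z'$.

Let $\mathcal V\subset\Pi$ be generated by the spherical vector $\varphi$. It is unitary. By the Bochner–Godement theorem, $\langle g\varphi,\varphi\rangle$ is the integral of spherical functions of unitary representations $\tau_c$ against a positive measure.

The squared norm of $\sum a_ig_i\varphi$ is the integral of the corresponding squared norms in $\tau_c$, and these depend continuously on $c$. So each $\tau_c$ in the support is a quotient of $\mathcal V$, and $\mathcal V\to\prod_c\tau_c$ is injective.

By part (1), each $\tau_c$ is a subquotient of some $\mathrm{Ind}_Q^G\chi$. Regard $z$ and $z'$ as elements of the Bernstein centres. By Proposition 5.1, $z-z'$ kills $(\tau_c)_{N,\xi}$.

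For any smooth $G(F)$-module $\mathcal V$, let $\mathcal V_0$ consist of the vectors whose $N$-spectrum lies in the open orbit $M(F)\xi$. By [BZ], there is a functorial isomorphism
$$\mathcal V_0\cong\mathrm{ind}_{HZ(G)N}^P\mathcal V_{N,\xi}.$$
So $z-z'$ induces a functorial endomorphism of $\mathcal V_0$. It vanishes for each $\tau_c$, hence for our $\mathcal V$. Therefore $z=z'$ on $\mathcal V_{N,\xi}$, as required. ∎

## 6. The global correspondence

Let $E$ be totally real of degree $k$. Write $\bigotimes_v\Pi_v$ for the minimal representation of $G(\mathbb A_E)$, indexed by the places of $\mathbb Q$. In particular $\Pi_\infty=L^{\otimes k}$.

**Lemma 6.1.** *Let $S\ni\infty$ be a finite set of places, and let $0\ne\Phi_S\in\bigotimes_{v\in S}\Pi_v$. Then $\theta(\Phi_S\otimes\Phi^S)(1)\ne0$ for some $\Phi^S$.*

*Proof.* Otherwise all these forms vanish on $G(E)G(\mathbb A_E^S)$, which is dense by weak approximation. ∎

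The standard maximal rational parabolic subgroups of $G$ correspond to the nodes $1,6,7$. Call their radicals $U_1,U_6,U_7=N$.

**Lemma 6.2.** *Let $\vartheta\in\Theta_E$. If $\vartheta_{U_1}=0$, then $\vartheta$ is cuspidal. If $k=3$ and $\vartheta_N=0$, then $\vartheta$ is square-integrable.*

*Proof.* The constant term along $U_i\cap N$ is the sum of those $W_x$ for which $\mathrm{Tr}_{E/\mathbb Q}\,x$ lies in the face of the positive cone fixed by the cocharacter $\varpi_i$. By total positivity, $x$ itself lies in this face.

By the real formula for $W_x$, the sum is left invariant under $(U_i\cap M)(\mathbb R)$. By strong approximation it is invariant under $(U_i\cap M)(\mathbb A)$. So $\vartheta_{U_i}=\vartheta_{U_i\cap N}$. Since $U_1\cap N\subset U_6\cap N\subset N$, the first claim follows.

The same formula shows that $\varpi_i(t)$, $t>0$, acts on $\vartheta_{U_i}$ by $t^{4k(\varpi_7,\varpi_i)}$. For $k=3$ and $i=1,6$, these exponents satisfy
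$$12<17=(\rho,\varpi_1),\qquad24<26=(\rho,\varpi_6).$$
Langlands' criterion [MW2, I.4.11] gives the second claim. ∎

**Proof of Theorem B.** Let $X=\{x\in\mathrm{Res}_{E/\mathbb Q}\Omega:\mathrm{Tr}\,x=1\}$. This is the variety $H/S_E$ of embeddings $E\to J$.

The group $H(\mathbb R)$ is transitive on $X(\mathbb R)$, and $S_E$ is simply connected. By the theorems of Lang and Kneser and the Hasse principle, $X(\mathbb A)$ and $X(\mathbb Q)$ are single orbits of $H(\mathbb A)$ and $H(\mathbb Q)$.

**Fourier coefficients.** By (F3), the coefficient of $\vartheta=\theta(\Phi)$ at $1\in J$ is, up to a nonzero constant,
$$\vartheta_1(h)=\sum_{x\in X(\mathbb Q)}\Phi(h^{-1}x),\qquad h\in H(\mathbb A).\tag{6.1}$$
The functions $\Phi|_X$ fill $\mathbb C[X]\otimes C_c^\infty(X(\mathbb A_f))$. Indeed, $\Pi_p$ contains $C_c^\infty(\Omega(E_p))$, and almost every spherical vector restricts to the characteristic function of $X(\mathbb Z_p)$.

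Unfolding (6.1) shows that $\pi$ is $E$-distinguished exactly when it is not orthogonal to some $\vartheta_1$. In that case Proposition 3.2 shows that $\pi_\infty=\sigma_n$ for some $n$, and that $\vartheta$ may be chosen holomorphic of weight $\mu_n$.

The same description applies to the coefficient $\vartheta_a$ at $a\cdot1$, for $a\in\mathbb Q_{>0}$. Every positive definite element of $J$ is $M(\mathbb Q)$-conjugate to such a scalar. To see this, diagonalize it and use that the octonion norm represents every positive rational number.

Let $\mathcal U=U(\mathfrak g)\otimes\mathbb C[G(\mathbb A_f)]$. We claim that
$$(u\vartheta)_a=0\ \text{ for all }u\in\mathcal U,\ a>0\quad\Longrightarrow\quad\vartheta=0.\tag{6.2}$$
Indeed, the hypothesis and analyticity imply that all coefficients of rank three vanish. The cubic form $D\in S(\mathfrak n)$ then satisfies $(D\vartheta)(g_f)=0$ for all $g_f\in G(\mathbb A_f)$. So $D\vartheta=0$ by real approximation. But $\Theta_E$ is a direct sum of $\mathfrak g$-modules occurring in $L^{\otimes3}$, and $D$ is injective on each of them.

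**Hecke operators.** Let $\vartheta$ be spherical at $p$, and let $z,z'$ be as in Theorem A(2). That theorem gives
$$(uz\vartheta)_a=z'(u\vartheta)_a\qquad(u\in\mathcal U).\tag{6.3}$$
As $H$ is anisotropic, $z'$ acts semisimply on automorphic forms. By (6.2) and (6.3), $(z-c)^2\vartheta=0$ implies $(z-c)\vartheta=0$.

So the finite-dimensional space of holomorphic forms in $\Theta_E$ of given weight and level has a basis of eigenforms at the good primes. For distinguished $\pi$, we may thus choose an eigenform $\vartheta$ with $\vartheta_1$ not orthogonal to $\pi$.

Take $u=1$ in (6.3) and project to $\pi$. With $z=0$, we find that almost every $\pi_p$ has a parameter $s_p^H$. With general $z$, we then find that $\vartheta$ has parameter $s_p^G$.

Conversely, let $\vartheta\ne0$ be an eigenform of weight $\mu_n$. By (6.2), some $(u\vartheta)_a$ is nonzero. Any $\pi$ not orthogonal to it is distinguished and has $\pi_\infty=\sigma_n$. By (6.3), the parameters of $\pi$ and $\vartheta$ match almost everywhere.

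**Bijectivity.** The map $s\mapsto s^H$ is injective on semisimple classes, by the first paragraph of the proof of Theorem A(2).

For $s\mapsto s^G$, use the lifts acting on $\mathbf{56}=\mathbf7\otimes[6]+[10]+[4]$. The number of eigenvalues in $q^{1/2+\mathbb Z}$ is $2$ modulo $6$ for such a lift, and $0$ modulo $6$ for its negative. So the class of $s^G$ determines the eigenvalues of the lift. These determine the eigenvalues of $s$ on $\mathbf 7$, and hence the class of $s$. This proves (2).

**Square-integrability.** Suppose that our eigenform has $\vartheta_N\ne0$. The constant term $W_0$ is invariant under the derived group of $M$ at the real places, hence everywhere by strong approximation. By (F2), $M(\mathbb Q_p)$ therefore acts on it by $|12\varpi_7|$.

The projection of $12\varpi_7-\rho$ to $\mathfrak a_3$ is $4\beta_1+3\beta_2$. The half-sum of the positive roots of the Levi factor of $Q_H$ is $\varpi_1'+\varpi_2'-2\varpi_3'$. So the matching parameter for $H$ is
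$$-4\varpi_4'+3(\varpi_4'-\varpi_3')-(\varpi_1'+\varpi_2'-2\varpi_3')=-\rho_H.$$
Thus $\pi_p$ is trivial, and so is $\pi$ by strong approximation. For nontrivial $\pi$ we conclude that $\vartheta_N=0$, and Lemma 6.2 applies. ∎

**Proof of Corollary C.** Pollack [Po] proves that every quaternionic cusp form of even weight $\ell\ge6$ is a theta lift, for the dual pair $G_2\times H\subset E_8$, of a form on $H$ of weight $\sigma_{(\ell-4,\ell-4)}$. So some irreducible $\pi$ of this weight has a lift not orthogonal to $\tau$.

This lift has a nonzero Fourier coefficient attached to a totally real étale cubic algebra $E$. Such coefficients are integrals of $S_E$-periods [Ga], so $\pi$ is $E$-distinguished. By the matching of Hecke operators in [SW2], $\pi_p$ has parameter $s_p^H$ for almost all $p$. Now apply Theorem B. ∎

## 7. Cusp forms

**Proposition 7.1.** *Let $F=\mathbb Q_p$, and suppose that the étale algebra $E/F$ has a cubic field $E_1$ as a factor. Then $\Pi$ contains a nonzero vector whose image is zero in the coinvariants of every $G(F)$-conjugate of $U_1(F)$.*

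*Proof.* Let $D$ be a central division algebra of degree $3$ over $F$. Every Albert algebra over $F$ splits. So Tits' first construction gives a subgroup of $M$ of type $3A_2$, isogenous to $SL_1(D)^3$. Let $\mathfrak d$ be the Lie algebra of the first factor, and let $C$ be its connected centralizer in $G$, of type $A_5$.

The Levi subgroup $C\cap M$ of $C$ has type $2A_2$ and is anisotropic modulo its centre. So all proper $F$-parabolic subgroups of $C$ have this Levi type. In particular, $\mathrm{Lie}(C)$ contains no rational minimal nilpotent element, since one would define a parabolic subgroup of Levi type $A_3$.

**(a)** *A nonzero $s\in\mathfrak d$ lies in no conjugate of the Heisenberg parabolic subalgebra $\mathfrak p_1$.*

Otherwise $\mathrm{ad}\,s$ has a rational minimal nilpotent eigenvector. The eigenvalues of $\mathrm{ad}\,s$ are $0$, $\pm s_i$ and $s_i-s_j$, where the $s_i$ are the roots of an irreducible cubic. Applying a $3$-cycle in the Galois group shows that only $0$ is rational. But the nilpotent elements centralizing $s$ lie in $\mathrm{Lie}(C)$, a contradiction.

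Since $E_1$ splits $D$, we can choose a minimal nilpotent element $x\in\mathfrak d\otimes E_1$.

**(b)** *We have $\mathrm{Tr}_{E_1/F}(cx)\neq0$ for all $c\in E_1^\times$.*

Otherwise the three conjugates of $cx$ have sum zero. The closure of the minimal orbit is defined by quadrics, so their span consists of nilpotent elements. This span is defined over $F$, which is impossible in $D$.

Let $\kappa$ be the Killing form, and let $\Lambda\subset\mathfrak g(E_1)$ be a lattice. The spaces $E_1^\times/F^\times$ and $(G/P_1)(F)$ are compact. So (a) and (b) give a constant $\epsilon>0$ such that
$$\max_{\eta\in\mathfrak u'\cap\Lambda}|\kappa(\mathrm{Tr}(cx),\eta)|\ge\epsilon|c|\tag{7.1}$$
for all $c\in E_1^\times$ and all $G(F)$-conjugates $\mathfrak u'$ of $\mathfrak u_1(F)$.

We now construct a vector concentrated in the direction $x$, following the idea of [MW1]. Grade $\mathfrak g(E_1)=\bigoplus_{|i|\le2}\mathfrak g_i$ by an $\mathfrak{sl}_2$-triple with $x\in\mathfrak g_{-2}$. In the minimal representation of $G(E_1)$, choose $v\ne0$ transforming by a nontrivial character under $\exp\Lambda'$, for some lattice $\Lambda'\subset\mathfrak g_2$. Choose a small graded lattice $\Lambda$ such that $\exp\Lambda$ fixes $v$.

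Let $t_n\in G(E_1)$ scale $\mathfrak g_i$ by $p^{ni}$. Then $t_nv$ is fixed by $\exp(p^{2n}\Lambda)$, and by $\exp(p^n\Lambda_i)$ for $i\le1$. Decompose it under the abelian group $\exp(p^n\Lambda)/\exp(p^{2n}\Lambda)$. We obtain a nonzero eigenvector $\varphi$ with character
$$\exp \eta\mapsto\psi(\mathrm{Tr}\,\kappa(cx,\eta))$$
for some $c\in E_1$.

For large $n$, this character is nontrivial on $p^{2n}\Lambda'$, so $|c|\gg|p|^{-2n}$. By (7.1), it is then nontrivial on $p^n\Lambda\cap\mathfrak u'$ for every $\mathfrak u'$. If $E\ne E_1$, tensor $\varphi$ with a fixed nonzero vector for the remaining factor. For large $n$ the result has the required property. ∎

**Lemma 7.2.** *Let $E=F^k$, and let $\varphi^0\in\Pi$ be the product of the spherical vectors. If a spherical Hecke operator $z$ kills $\varphi^0$, then $\hat z(s^G)=0$ for all $s\in C_k$.*

*Proof.* Conjugate the functions $f_a$ of Proposition 3.1 so that they become $U_M$-invariant. Choose $y\in\Omega(F)^k$ with $\sum y_i=0$ and all $f_a(y)\ne0$.

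The unipotent orbit $U_My$ is closed in $(\mathfrak n^*)^k$. So integration over it converges and defines a $U$-invariant functional $\mathcal I$ on $\Pi$. Put $w(t)=\mathcal I(t\varphi^0)$, a function on the cocharacter lattice $X_*(T)$.

Since $\varphi^0$ is positive on integral points and zero elsewhere, $w\neq0$. On the support of $w$, the $r_k$ linearly independent weights of the $f_a$ are bounded above in absolute value.

Choose a sublattice $X_0$ of rank $r_k$ on which these weights remain independent. On each $X_0$-coset, $w$ is supported in a translate of a strictly convex cone. Comparing leading terms shows that no nonzero element of $\mathbb C[X_0]$ kills $w$.

The spherical Hecke algebra acts on $w$ through the Satake transform, and $\mathbb C[X_*(T)]$ is finite over it. So the annihilator of $\varphi^0$ has a zero set of dimension at least $r_k$. By Theorem A(1), this zero set lies in the irreducible $r_k$-dimensional family of classes $s^G$. It therefore equals that family. ∎

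**Proof of Theorem D.** By Proposition 3.1, choose $\varphi_\infty\neq0$ in a copy of $L(\mu)\subset\Pi_\infty$. Choose $\varphi_p$ as in Proposition 7.1.

Every form $\theta(\varphi_\infty\otimes\varphi_p\otimes\Phi')$ restricts to a form on $G$ with zero constant term along $U_1$. By Lemma 6.2 these restrictions are cuspidal, and by Lemma 6.1 they are not all zero. Cusp forms decompose semisimply, so (1) follows.

Each $\tau_\ell$ is a subquotient of $\Pi_\ell$. So (2) follows from Theorem A(1).

For (3), note that $\ell\ne p$. Suppose that $\hat z$ vanishes at all the parameters $s_\ell^G$ in question. Then
$$\theta(\varphi_\infty\otimes\varphi_p\otimes z\varphi^0_\ell\otimes\Phi'')\big|_{G(\mathbb A)}=0$$
for every $\Phi''$. Lemma 6.1 gives $z\varphi_\ell^0=0$. By Lemma 7.2, $\hat z$ vanishes on all classes $s^G$. The map $s\mapsto s^G$ on semisimple classes is finite, so (3) follows. ∎
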